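\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\nr}{\mathbf{n}}
\newcommand{\tr}{\mathbf{t}}
\newcommand{\eo}{\operatorname{eo}}
\newcommand{\NR}{\mathcal{NR}}
\newcommand{\NRC}{\mathcal{NRC}}

\begin{document}

\title{Complete group topologies with prescribed von Neumann radical on Abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every subgroup $H$ of an unbounded Abelian group $G$, of any cardinality, is the von Neumann radical of a complete Hausdorff group topology on $G$. More generally, a subgroup of an Abelian group which is the radical of some Hausdorff group topology is the radical of a complete one. The topology can be chosen so that $H$ acts trivially in every weakly continuous representation of $G$ on a Banach space not containing $\ell_1$. A metrizable topology with the last property exists as well. As a consequence, there is an infinite monothetic Polish group with no non-trivial representation on such a space. This answers a question of Glasner and Megrelishvili.
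\end{abstract}

\section{Introduction}

Abelian groups are written in additive notation, $\N=\{1,2,\dots\}$, and finite sets count as countable. The von Neumann radical $\nr(X)$ of an Abelian topological group $X$ is the intersection of the kernels of the continuous characters $X\to\T$. The group $X$ is minimally almost periodic (MinAP) if $\nr(X)=X$.

For an Abelian group $G$ and $m\in\Z$ put $mG=\{mg: g\in G\}$ and $G[m]=\{g\in G: mg=0\}$. The group $G$ is bounded if $mG=0$ for some $m\in\N$, and unbounded otherwise. The integers $m$ for which $mG$ is finite form an ideal of $\Z$. Its non-negative generator $\eo(G)$ is called the essential order of $G$. Thus $\eo(G)=0$ exactly when $G$ is unbounded, and $\eo(G)=1$ exactly when $G$ is finite. A bounded group $G$ is a direct sum of cyclic groups of prime power orders, and $\eo(G)$ is the least common multiple of the orders which occur infinitely often. For a prime $p$, the number of summands of the largest occurring $p$-power order is a leading Ulm--Kaplansky invariant of $G$.

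A {\it representation} of a topological group $X$ on a real or complex Banach space $E$ is a homomorphism $\pi$ from $X$ to the group of bounded invertible operators on $E$ such that all the functions $x\mapsto\varphi(\pi(x)v)$, where $v\in E$ and $\varphi\in E^*$, are continuous. We do not assume that $\pi$ is isometric or uniformly bounded. We call $\pi$ {\it tame} if, for every $v\in E$ and every sequence $\{x_n\}$ with $\sup_n\|\pi(x_n)\|<\infty$, the sequence $\{\pi(x_n)v\}$ has a weakly Cauchy subsequence. A {\it Rosenthal space} is a Banach space containing no isomorphic copy of $\ell_1$. Hilbert spaces, reflexive spaces and spaces with separable dual are examples. Every bounded sequence in a Rosenthal space has a weakly Cauchy subsequence \cite{Ros,Dor}, so all representations on Rosenthal spaces are tame. Let $\tr(X)$ be the intersection of the kernels of all tame representations of $X$. It is a closed subgroup. Since characters are tame representations, for Abelian $X$ we have
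\[
\tr(X)\subseteq\nr(X).
\]

Let $G$ be an infinite Abelian group. As in Gabriyelyan's paper \cite{Ga1}, $\NR(G)$ denotes the set of all subgroups of the form $\nr(G,\tau)$, where $\tau$ is a non-discrete Hausdorff group topology on $G$. The subgroups which arise from complete such topologies form the set $\NRC(G)$. Ajtai, Havas and Koml\'os \cite{AHK} showed that $\NR(G)$ always contains a non-zero subgroup, and Protasov and Zelenyuk did the same for $\NRC(G)$ by means of $T$-sequences (see \cite{PZ}). Comfort \cite[Problem 521]{Com} asked whether $G\in\NR(G)$ for every unbounded $G$. Gabriyelyan posed the following more general problem.

\begin{itemize}
\item[] {\bf Question 1.} (\cite[Questions 1--3]{Ga2}) {\it Which subgroups belong to $\NR(G)$, and which to $\NRC(G)$? When do these sets contain $G$, or all subgroups of $G$?}
\end{itemize}

The main theorem of \cite{Ga1} states that $\NRC(G)$ contains all countable torsion subgroups of an unbounded group $G$. The torsion hypothesis was removed in \cite{Ga2} (see also \cite{Ga3}). Together with the bounded case treated in these papers, this gives the following.

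\begin{itemize}
\item[] {\bf Theorem A.} \cite{Ga1,Ga2} {\it A countable subgroup $H$ of an infinite Abelian group $G$ belongs to $\NRC(G)$ if and only if $\eo(G)H=0$.}
\end{itemize}

Later Dikranjan and Shakhmatov solved Comfort's problem and the half of Question 1 that concerns $\NR(G)$.

\begin{itemize}
\item[] {\bf Theorem B.} \cite{DS} {\it A subgroup $H$ of an infinite Abelian group $G$ belongs to $\NR(G)$ if and only if $\eo(G)H=0$.}
\end{itemize}

These results leave open the description of $\NRC(G)$ for uncountable $G$. The topology determined by a $T$-sequence has a countable open subgroup, and hence a countable radical. The MinAP topologies of \cite{DS} are induced by dense embeddings into groups built from the Hartman--Mycielski construction, and this method does not provide completeness.

One may also ask for the absence of more representations than just characters. Herer and Christensen \cite{HC} constructed Abelian groups without non-trivial unitary representations. Groups without any non-trivial representations on Hilbert spaces are called strongly exotic \cite{Ban}. Codenotti and Lupini \cite{CL} recently proved that Niemiec's universal valued Abelian groups $\mathbb{G}_r(N)$ \cite{Nie} are strongly exotic. A strongly exotic Abelian group is extremely amenable, that is, each of its continuous actions on a non-empty compact Hausdorff space has a fixed point. Melleray and Tsankov \cite{MT} determined the countable Abelian groups which admit an extremely amenable topology. Beyond Hilbert spaces, Megrelishvili \cite{Meg} proved that the non-Abelian group $H_+[0,1]$ of increasing homeomorphisms of the interval has no non-trivial isometric representations on reflexive spaces. This group is nevertheless {\it Rosenthal representable}, that is, it embeds into the linear isometry group of a Rosenthal space with the strong operator topology (see \cite{GM}).

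\begin{itemize}
\item[] {\bf Question 2.} (Glasner and Megrelishvili \cite[Question 7.10]{GM}) {\it Is every Polish group Rosenthal representable?}
\end{itemize}

The following theorem completes the answer to Question 1 and leads to a negative answer to Question 2.

\begin{teo}\label{t1}
For a subgroup $H$ of an infinite Abelian group $G$ the following are equivalent.
\begin{enumerate}
\item[(1)] $mH=0$ for every $m\in\N$ such that $mG$ is finite; that is, $\eo(G)H=0$.
\item[(2)] $H\in\NR(G)$.
\item[(3)] $H\in\NRC(G)$.
\item[(4)] There is a complete non-discrete Hausdorff group topology $\tau$ on $G$ with $\tr(G,\tau)=\nr(G,\tau)=H$.
\item[(5)] There is a metrizable non-discrete group topology $\sigma$ on $G$ with $\tr(G,\sigma)=\nr(G,\sigma)=H$.
\end{enumerate}
\end{teo}

The equivalence of (1) and (2) is Theorem B. The new assertions are that (1) implies (3), (4) and (5). Our proof uses neither Theorem A nor Theorem B.

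Conditions (4) and (5) cannot in general be met by one topology, since a countable complete metrizable group is discrete. Also, some restriction on the representations is necessary, since every Hausdorff Abelian group is faithfully represented on its space of bounded uniformly continuous functions.

\begin{cor}\label{c1}
$\NRC(G)=\NR(G)$ for every infinite Abelian group $G$. If $G$ is unbounded, then every subgroup of $G$ belongs to $\NRC(G)$.
\end{cor}

\begin{cor}\label{c2}
For an infinite Abelian group $G$ the following are equivalent.
\begin{enumerate}
\item[(a)] $G$ is unbounded, or $G$ is bounded and has only infinite leading Ulm--Kaplansky invariants.
\item[(b)] $G$ admits a complete Hausdorff MinAP group topology.
\item[(c)] $G$ admits a complete Hausdorff extremely amenable group topology.
\item[(d)] $G$ admits a complete Hausdorff group topology for which all representations on Rosenthal spaces are trivial.
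\end{enumerate}
The same holds with ``metrizable'' in place of ``complete''.
\end{cor}

\begin{cor}\label{c3}
There is an infinite monothetic Polish group $X$ with $\tr(X)=X$. All representations of $X$ on Rosenthal spaces are trivial, and all continuous weakly almost periodic functions on $X$ are constant. In particular, neither $X$ nor any universal Polish group is Rosenthal representable.
\end{cor}

We know of no earlier Abelian example even for reflexive spaces. The next corollary strengthens the result of \cite{CL} quoted above.

\begin{cor}\label{c4}
$\tr(\mathbb{G}_r(N))=\mathbb{G}_r(N)$ for all $r\in\{1,\infty\}$ and $N\in\{0,2,3,\dots\}$.
\end{cor}

Theorem \ref{t1} is deduced from two propositions. Let $N\in\{0,2,3,\dots\}$. Call an Abelian group $C$ {\it $N$-ample} if $cC$ is infinite for every integer $c\notin N\Z$. For $N=0$ this means that $C$ is unbounded. Call an Abelian group $G$ {\it $N$-regular} if $NG=0$ and $G$ contains a direct sum $\bigoplus_{\alpha\in I}C_\alpha$ of countable $N$-ample subgroups, where $I\neq\emptyset$ and $|G|=|I\times\N|$. A group is {\it regular} if it is $N$-regular for some $N$. For example, $\Z(q)^{(\kappa)}$ is $q$-regular for every $q\geqslant2$ and every infinite cardinal $\kappa$.

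\begin{pro}\label{p1}
Let $H$ be a subgroup of an infinite Abelian group $G$ with $\eo(G)H=0$. Then $G$ has a subgroup $Y=Y_0\oplus Y_1\oplus\dots\oplus Y_s$, $s\geqslant0$, with all $Y_i$ regular, such that $H=H_0\oplus Y_1\oplus\dots\oplus Y_s$ for some subgroup $H_0$ of countable index in $Y_0$.
\end{pro}

\begin{pro}\label{p2}
Let $H$ be a subgroup of countable index in a regular group $G$. Then assertions {\rm (4)} and {\rm (5)} of Theorem \ref{t1} hold.
\end{pro}

\section{The proofs}

The argument has three parts.

{\bf 1. Reduction to regular groups.} As in the Reduction Principle of \cite{Ga1}, it suffices to topologize a subgroup containing $H$ and to declare it open. Proposition \ref{p1} supplies this subgroup. Splitting off a bounded summand and finding a large direct sum of unbounded subgroups are known devices, used by Dikranjan and Shakhmatov in their work on this problem. We include short proofs.

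{\bf 2. A complete topology.} We replace a $T$-sequence by a sequence of {\it sets} $X_k$, which may be uncountable, and take the finest group topology in which these sets tend to zero. The description of this topology and the outline of the completeness proof follow the theory of Protasov and Zelenyuk \cite{PZ}. A separation condition (Lemma \ref{l2}) takes the place of the compactness of a convergent sequence.

{\bf 3. The radicals.} To force $h\in H$ into $\tr(G)$ we attach elements of $G$ to the vertices of a multipartite graph. Sums over cliques are made close to $0$, and sums over independent sets are made close to $h$. This is compatible with the Hausdorff property, because a clique and an independent set share at most one vertex (Lemma \ref{l3}). A tame representation, however, cannot separate the two kinds of sums (Lemma \ref{l4}). This step was suggested by the iterated limit arguments for stable spaces of Krivine and Maurey \cite{KM} and Raynaud \cite{Ray}, and by Scow's description of theories without the independence property in terms of graph indiscernibles \cite{Sco}. No result of these papers is used.

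\medskip
We need the following standard facts \cite[\S\S17, 21--28]{Fuc}. Divisible groups are injective and are direct sums of countable groups. Every Abelian group $A$ embeds into a divisible group of cardinality at most $\max\{|A|,\omega\}$. Every infinite subgroup lies in a pure subgroup of the same cardinality. A pure subgroup is a direct summand if the quotient is a direct sum of cyclic groups, in particular if the quotient is bounded.

\begin{proof}[\bf Proof of Proposition \ref{p1}]
1) {\it $H$ is bounded.} Put $N=\eo(G)$. Then $N\neq1$, and $G[N]$ has finite index in $G$ and contains $H$. For $c\notin N\Z$ the group $cG$ is infinite, and hence so is $c(G[N])$. Therefore $G[N]$ contains a countable $N$-ample subgroup $C$.

Write $H$ as a direct sum of cyclic groups of prime power orders. Let $H_0$ be a sum of countably many of these summands which contains $H\cap C$ and all summands whose order occurs only countably often. The other summands form a group $H'=Y_1\oplus\dots\oplus Y_s$, where each $Y_i$ has the form $\Z(q)^{(\kappa)}$ with $\kappa$ uncountable. The group $Y_0=C+H_0$ is countable, $N$-ample and contained in $G[N]$, so it is $N$-regular. If $c+h_0=h'$ with $c\in C$, $h_0\in H_0$ and $h'\in H'$, then $c\in H\cap C\subseteq H_0$, and so $h'=0$. Thus the sum $Y_0+H'$ is direct.

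2) {\it $H$ is unbounded.} Choose $n\in\N$ for which the cardinal $\lambda=|nH|$ is least. This cardinal is infinite. Let $P$ be a pure subgroup of $H$ with $nH\subseteq P$ and $|P|=\lambda$. Since $H/P$ is bounded, we have
\[
H=P\oplus F\oplus Y_1\oplus\dots\oplus Y_s,
\]
where $F$ is finite and each $Y_i$ has the form $\Z(q)^{(\kappa)}$ with $\kappa$ infinite. Put $Y_0=H_0=P\oplus F$. Since $mY_0\supseteq mnH$, we have $|mY_0|=\lambda$ for all $m\in\N$. We show that $Y_0$ is $0$-regular.

This is clear if $\lambda=\omega$. Let $\lambda>\omega$, and take a maximal family $\{C_\alpha\}_{\alpha\in I}$ of countable unbounded subgroups of $Y_0$ whose sum $C$ is direct. Suppose that $|I|<\lambda$. Embed $C$ into a divisible group $D$ with $|D|<\lambda$, and extend the embedding to a homomorphism $Y_0\to D$. Its kernel $K$ has index less than $\lambda$, and $K\cap C=0$. If $mK=0$ for some $m\in\N$, then $|mY_0|<\lambda$, which is false. So $K$ is unbounded and contains a countable unbounded subgroup. This contradicts maximality. Hence $|I|=\lambda$.
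\end{proof}

\begin{lem}\label{l1}
Let $G$ be $N$-regular, with subgroups $C_\alpha$, $\alpha\in I$, as in the definition. Then $G$ embeds into a direct sum $\bigoplus_{\alpha\in I}D_\alpha$ of countable groups so that $C_\alpha$ is mapped into $D_\alpha$ for every $\alpha$.
\end{lem}

\begin{proof}
Embed $C_\alpha$ into a countable divisible group $D'_\alpha$. The resulting embedding of $C=\bigoplus_\alpha C_\alpha$ extends to a homomorphism $\rho':G\to\bigoplus_\alpha D'_\alpha$. The group $G/C$ embeds into a direct sum of at most $|I\times\N|$ countable groups. Grouping the summands, we get a homomorphism $\rho'':G\to\bigoplus_{\alpha\in I}D''_\alpha$ with kernel $C$, where all $D''_\alpha$ are countable. Put $D_\alpha=D'_\alpha\oplus D''_\alpha$. Then $(\rho',\rho'')$ is the required embedding.
\end{proof}

For a subset $A$ of an Abelian group, let $\langle A\rangle_n$ be the set of all sums of at most $n$ elements of $A\cup(-A)$. Repetitions are allowed, and the empty sum $0$ is included.

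\begin{lem}\label{l2}
Let $X_1,X_2,\dots$ be subsets of an Abelian group $G$ such that
\begin{equation}\label{e1}
\Big\langle\bigcup_{k\leqslant m}X_k\Big\rangle_m\cap\Big\langle\bigcup_{k>m}X_k\Big\rangle_m=\{0\}\qquad\text{for every }m\in\N.
\end{equation}
Then there is a complete Hausdorff group topology $\tau$ on $G$ with the following properties.
\begin{enumerate}
\item[(i)] Every neighborhood of zero contains $X_k$ for all large $k$.
\item[(ii)] A homomorphism $\chi:G\to\T$ is continuous if $\sup_{x\in X_k}|\chi(x)-1|\to0$.
\item[(iii)] The set $\{0\}$ is the intersection of a sequence of neighborhoods $U_m$ of zero.
\end{enumerate}
\end{lem}

\begin{proof}
Put $X=\bigcup_kX_k$ and
\[
K_m=\Big\langle\bigcup_{k\leqslant m}X_k\Big\rangle_m,\qquad T_m=\Big\langle\bigcup_{k>m}X_k\Big\rangle_1 .
\]
The subgroup $L$ generated by $X$ is the increasing union of the sets $K_m$. For a sequence $\{m_i\}$ in $\N$ put
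\[
U(m_1,m_2,\dots)=\bigcup_{r\geqslant1}(T_{m_1}+\dots+T_{m_r}).
\]
These sets are symmetric, contain $0$ and form a filter base. If $m'_i=\max\{m_{2i-1},m_{2i}\}$, then $U(m'_1,\dots)+U(m'_1,\dots)\subseteq U(m_1,\dots)$. So they form a base at zero of a group topology $\tau$, in which $L$ is open. Property (i) is clear. For (ii), given $\varepsilon>0$, choose $m_i$ so that $|\chi-1|<2^{-i}\varepsilon$ on $T_{m_i}$. Then $|\chi-1|<\varepsilon$ on $U(m_1,m_2,\dots)$.

a) {\it The neighborhood $U_m=U(m+1,m+2,\dots)$ meets $K_m$ only in $0$.} Let $x\in K_m$ and $x=t_1+\dots+t_r$, where $r\geqslant1$ and $t_i\in T_{m+i}$. Put $M=m+r$, and let $y$ be the sum of those $t_i$ which lie in $T_M$. The term $t_r$ is among them. The other terms lie in $\langle\bigcup_{k\leqslant M}X_k\rangle_1$, and subtracting them from $x$ shows that $y\in K_M$. Also $y\in\langle\bigcup_{k>M}X_k\rangle_M$. By (\ref{e1}), $y=0$. Hence $x\in T_{m+1}+\dots+T_{m+r-1}$, and $x=0$ by induction on $r$.

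Since $U_m\subseteq L=\bigcup_nK_n$, this proves (iii). In particular, $\tau$ is Hausdorff. Let $\widetilde L$ be the completion of $L$.

b) {\it The closure of $\langle X\rangle_n$ in $\widetilde L$ is contained in $L$.} We have $K_m-K_m\subseteq K_{2m}$. So, by a), every Cauchy net in $K_m$ is eventually constant, and $K_m$ is closed in $\widetilde L$. Now let $z\in\widetilde L$ be the limit of a net $t_1^\gamma+\dots+t_n^\gamma$ with $t_i^\gamma\in\langle X\rangle_1$. Passing to a subnet, we may assume that the net of $n$-tuples $(t_1^\gamma,\dots,t_n^\gamma)$ is universal. For each $i$ there are two possibilities. Either $t_i^\gamma$ lies eventually in $\langle\bigcup_{k\leqslant m}X_k\rangle_1$ for some $m$, or it lies eventually in $T_m$ for every $m$. In the second case $t_i^\gamma\to0$. Dropping the terms of the second kind, we see that $z$ is in the closure of some $K_m$. Thus $z\in L$.

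c) {\it $\widetilde L=L$.} Suppose that $z\in\widetilde L\setminus L$. By b), there are symmetric neighborhoods $V_n$ of zero in $\widetilde L$ such that
\[
V_{n+1}+V_{n+1}\subseteq V_n\quad\text{and}\quad z\notin\langle X\rangle_{2n}+V_n+V_n .
\]
Choose $m_i$ with $T_{m_i}\subseteq V_i$ and put $U=U(m_1,m_2,\dots)$. Since $V_{n+1}+\dots+V_r\subseteq V_n$ for $r>n$, we have $U\subseteq\langle X\rangle_n+V_n$ for every $n$. The closure $\overline U$ is a neighborhood of zero in $\widetilde L$. So $z\in x+\overline U$ for some $x\in L$. Take $n$ with $x\in\langle X\rangle_n$. Then
\[
z\in x+U+V_n\subseteq\langle X\rangle_{2n}+V_n+V_n,
\]
a contradiction. Thus the open subgroup $L$ is complete, and therefore so is $G$.
\end{proof}

We now describe the graph. Let $\Omega$ be the countable set of all pairs $(n,S)$, where $n\in\N$ and $S$ is a finite subset of $\N\times\N$. Consider a tuple $\mathbf a=(a_1,\dots,a_w)\in\Omega^w$, where $a_i=(n_i,S_i)$. We call $\mathbf a$
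\begin{itemize}
\item[] {\it linked}, if $(j,n_j)\in S_i$ whenever $j<i$;
\item[] {\it unlinked}, if $(j,n_j)\notin S_i$ whenever $j<i$.
\end{itemize}
If $\mathbf a$ is linked and $\mathbf b$ is unlinked, then $a_i=b_i$ for at most one index $i$. Indeed, agreement at two indices $j<i$ would give both $(j,n_j)\in S_i$ and $(j,n_j)\notin S_i$.

Given a family $x=\{x(i,a): 1\leqslant i\leqslant w,\ a\in\Omega\}$ in an Abelian group and $\mathbf a\in\Omega^w$, we write
\[
x[\mathbf a]=x(1,a_1)+\dots+x(w,a_w).
\]

\begin{lem}\label{l3}
Let $e=\{e(i,a):1\leqslant i\leqslant w,\ a\in\Omega\}$ be a basis of a free Abelian group, and let
\[
u=\sum_{j=1}^p\varepsilon_j\,e[\mathbf a^j]+\sum_{j=1}^q\delta_j\,e[\mathbf b^j]+\sum_{j=1}^r\eta_j\,e(i_j,c_j),
\]
where the $\mathbf a^j$ are linked, the $\mathbf b^j$ are unlinked, $\varepsilon_j,\delta_j,\eta_j\in\Z$ and $(p+q+r)^2<w$. If all coordinates of $u$ lie in $N\Z$, then $\delta_1+\dots+\delta_q\in N\Z$.
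\end{lem}

\begin{proof}
There are at most $pq$ positions at which some $\mathbf a^j$ agrees with some $\mathbf b^l$. Since $pq+r<w$, we can choose a position $i$ different from these and from $i_1,\dots,i_r$. Add the coordinates of $u$ at the basis elements $e(i,b)$, where $b$ runs over the set $\{b_i^1,\dots,b_i^q\}$. The first and third sums contribute nothing, and each $\delta_je[\mathbf b^j]$ contributes $\delta_j$. So the total is $\delta_1+\dots+\delta_q$.
\end{proof}

\begin{lem}\label{l4}
Let $\pi$ be a tame representation of an Abelian topological group $G$ on a Banach space $E$, and let $f(g)=\varphi(\pi(g)v)$, where $v\in E$ and $\varphi\in E^*$. Let $x=\{x(i,a):1\leqslant i\leqslant w,\ a\in\Omega\}$ be a family in $G$ with $\sup_{i,a}\|\pi(x(i,a))\|<\infty$. Then for every $\varepsilon>0$ there are a linked $\mathbf a\in\Omega^w$ and an unlinked $\mathbf b\in\Omega^w$ such that
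\[
|f(x[\mathbf a])-f(x[\mathbf b])|<\varepsilon.
\]
\end{lem}

\begin{proof}
By the Hahn--Banach theorem, the restriction of $\pi$ to a closed invariant subspace is tame. So we may assume that $E$ is the closed linear span of $\pi(G)v$.

For $i=1,\dots,w$ in turn we choose two disjoint infinite sets $A_i,B_i\subseteq\N$. Suppose this has been done for all $j<i$. For $n\in\N$ put
\[
S_{i,n}=\{(j,l): j<i,\ l\in A_j,\ l<n\},\qquad y_{i,n}=x\big(i,(n,S_{i,n})\big).
\]
By tameness, there is an infinite set $M_i\subseteq\N$ such that $\{\pi(y_{i,n})v\}_{n\in M_i}$ is weakly Cauchy. Split $M_i$ into two infinite sets $A_i$ and $B_i$.

Since $G$ is Abelian, the sequence $\pi(y_{i,n})\pi(g)v=\pi(g)\pi(y_{i,n})v$, $n\in M_i$, is weakly Cauchy for every $g\in G$. The operators $\pi(y_{i,n})$ are uniformly bounded, so $\{\pi(y_{i,n})u\}_{n\in M_i}$ is weakly Cauchy for every $u\in E$. We may therefore define $\varphi_w,\varphi_{w-1},\dots,\varphi_0\in E^*$ by
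\begin{equation}\label{e2}
\varphi_w=\varphi,\qquad\varphi_{i-1}(u)=\lim_{n\in M_i}\varphi_i(\pi(y_{i,n})u).
\end{equation}

Put $v_0=v$. By (\ref{e2}), we can successively choose $n_1<\dots<n_w$ with $n_i\in A_i$ so that the vectors $v_i=\pi(y_{i,n_i})v_{i-1}$ satisfy
\[
|\varphi_i(v_i)-\varphi_{i-1}(v_{i-1})|<\frac{\varepsilon}{2w}.
\]
Let $a_i=(n_i,S_{i,n_i})$. The tuple $\mathbf a$ is linked, because $n_j\in A_j$ and $n_j<n_i$ for $j<i$. Since $\varphi_w(v_w)=f(x[\mathbf a])$, we get $|f(x[\mathbf a])-\varphi_0(v)|<\varepsilon/2$.

Repeat this choice with $n_i\in B_i$. Now $n_j\notin A_j$ for all $j$, so the resulting tuple $\mathbf b$ is unlinked. Again $|f(x[\mathbf b])-\varphi_0(v)|<\varepsilon/2$, and the lemma follows.
\end{proof}

The last lemma provides the elements which will be attached to the vertices.

\begin{lem}\label{l5}
Let $C$ be an $N$-ample subgroup of an Abelian group $D$. Let $F\subseteq D$ and $P\subseteq\Z\setminus N\Z$ be finite, let $\chi_1,\dots,\chi_j:C\to\T$ be homomorphisms, and let $\varepsilon>0$. Then there is $z\in C$ such that $cz\notin F$ for all $c\in P$, and $|\chi_l(z)-1|<\varepsilon$ for all $l\leqslant j$.
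\end{lem}

\begin{proof}
The set $Z=\{z\in C: cz\in F\text{ for some }c\in P\}$ is a finite union of cosets of the subgroups $C[c]$, $c\in P$. These subgroups have infinite index, since $C/C[c]\cong cC$. By B.~H.~Neumann's lemma \cite{Neu}, no group is covered by finitely many cosets of subgroups of infinite index. So we can choose $u_1,u_2,\dots\in C$ with $u_n\notin\bigcup_{m<n}(u_m+Z)$. Since $\T^j$ is compact, there are $m<n$ with $|\chi_l(u_n)-\chi_l(u_m)|<\varepsilon$ for all $l\leqslant j$. Take $z=u_n-u_m$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{p2}]
Let $G$ be $N$-regular. By Lemma \ref{l1}, we may assume that $G\subseteq\bigoplus_{\alpha\in I}D_\alpha$, where $D_\alpha$ is countable and contains the $N$-ample subgroup $C_\alpha$ of $G$. Since $G/H$ is countable, there are homomorphisms $\chi_1,\chi_2,\dots:G\to\T$ with $\bigcap_l\ker\chi_l=H$.

1) {\it Definition of the sets $X_k$.} Write $D_\alpha$ as the union of finite sets $F_{\alpha,1}\subseteq F_{\alpha,2}\subseteq\dots$ containing $0$. Let $Q_k$ be the set of all $h\in H$ whose $\alpha$-th coordinate lies in $F_{\alpha,k}$ for every $\alpha\in I$. The sets $Q_k$ increase, contain $0$ and cover $H$.

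Fix a surjection $\theta:I\times\N\to H$, and a map $\xi:\N\to\N$ taking each value infinitely often. Put $h_{\alpha,k}=\theta(\alpha,\xi(k))$ if this element lies in $Q_k$, and $h_{\alpha,k}=0$ otherwise. Then $h_{\alpha,k}\in Q_k$, and
\begin{equation}\label{e3}
\text{for each }h\in H\text{ there is }\alpha\in I\text{ with }h_{\alpha,k}=h\text{ for infinitely many }k.
\end{equation}

For each $\alpha$, apply Lemma \ref{l5} repeatedly to choose $z_{\alpha,1},z_{\alpha,2},\dots\in C_\alpha$ such that, for every $j$,
\begin{equation}\label{e4}
\sum_{l=1}^jc_lz_{\alpha,l}\notin\langle F_{\alpha,j}\rangle_{2j}\quad\text{whenever }c_l\in\Z,\ |c_l|\leqslant2j\text{ and }c_j\notin N\Z,
\end{equation}
and
\begin{equation}\label{e5}
|\chi_l(z_{\alpha,j})-1|<j^{-3}\quad\text{for }l\leqslant j.
\end{equation}
This is possible because, once the earlier elements are fixed, (\ref{e4}) only excludes finitely many values for each of finitely many multiples $c_jz_{\alpha,j}$. Since $N\neq1$, (\ref{e4}) implies that $z_{\alpha,j}\neq0$.

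Put $w_k=4k^2+1$. Fix an injection $\nu$ of the countable set
\[
\{(k,i,a): k\in\N,\ 1\leqslant i\leqslant w_k,\ a\in\Omega\}
\]
into $\N$ such that $\nu(k,i,a)\geqslant k$. For instance, one may send the triples with first entry $k$ to distinct powers of the $k$-th prime. Define the family $x_{\alpha,k}$ by
\[
x_{\alpha,k}(i,a)=z_{\alpha,\nu(k,i,a)}.
\]
Let $X_{\alpha,k}$ consist of all elements of the following three forms:
\begin{equation}\label{e6}
\begin{array}{ll}
x_{\alpha,k}(i,a), & \text{where }1\leqslant i\leqslant w_k,\ a\in\Omega;\\[2pt]
x_{\alpha,k}[\mathbf a], & \text{where }\mathbf a\in\Omega^{w_k}\text{ is linked};\\[2pt]
x_{\alpha,k}[\mathbf b]-h_{\alpha,k}, & \text{where }\mathbf b\in\Omega^{w_k}\text{ is unlinked}.
\end{array}
\end{equation}
Finally, put $X_k=\bigcup_{\alpha\in I}X_{\alpha,k}$.

2) {\it The sets $X_k$ satisfy {\rm(\ref{e1})}.} Let $k\in\N$, and consider a relation
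\begin{equation}\label{e7}
\sum_{r=1}^n\varepsilon_rt_r=0,\qquad\text{where }n\leqslant2k,\ \varepsilon_r=\pm1,\ t_r\in X_{\alpha_r,k_r},\ k_r\leqslant k.
\end{equation}
We claim that the terms with $k_r=k$ add up to zero.

For each $t_r$ fix an expression of one of the forms (\ref{e6}), with $(\alpha_r,k_r)$ in place of $(\alpha,k)$. Expand (\ref{e7}) formally, and let $c_{\alpha,j}$ be the total coefficient of the symbol $z_{\alpha,j}$. Each expression contains this symbol at most once, so $|c_{\alpha,j}|\leqslant2k$. The rest of the expansion consists of at most $2k$ elements $\pm h_{\alpha_r,k_r}$, and $h_{\alpha_r,k_r}\in Q_k$. Fix $\alpha\in I$. Projecting onto $D_\alpha$, we get
\[
\sum_jc_{\alpha,j}z_{\alpha,j}\in\langle F_{\alpha,k}\rangle_{2k}.
\]
Suppose that $c_{\alpha,j}\notin N\Z$ for some $j\geqslant k$, and take the largest such $j$. The terms with larger index vanish, because $NG=0$. Since $2k\leqslant2j$ and $F_{\alpha,k}\subseteq F_{\alpha,j}$, this contradicts (\ref{e4}). Hence $c_{\alpha,j}\in N\Z$ for all $j\geqslant k$. In particular,
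\[
c_{\alpha,\nu(k,i,a)}\in N\Z\quad\text{for all }i\text{ and }a.
\]
As $\nu$ is injective, these coefficients come only from the terms with $(\alpha_r,k_r)=(\alpha,k)$. The sum of these terms is
\[
\sum_{i,a}c_{\alpha,\nu(k,i,a)}\,x_{\alpha,k}(i,a)-\delta h_{\alpha,k},
\]
where $\delta$ is the sum of the signs of those among them which have the third form in (\ref{e6}). Since $n^2<w_k$, Lemma \ref{l3} gives $\delta\in N\Z$. So the displayed sum is zero. Summing over $\alpha$ proves the claim.

Now let $g$ belong to the intersection in (\ref{e1}). Subtracting the two expressions of $g$, we obtain a relation with at most $2m$ terms, in which the terms with $k_r>m$ add up to $g$. If there are such terms, apply the claim with $k=\max_rk_r$ and delete the terms with $k_r=k$. Repeat this until no term with $k_r>m$ remains. Each deleted group of terms has sum zero, so $g=0$.

Let $\tau$ be the complete Hausdorff group topology given by Lemma \ref{l2}. Every $X_k$ contains non-zero elements, so $\tau$ is not discrete by Lemma \ref{l2}(i).

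3) $\nr(G,\tau)\subseteq H$. Let $k\geqslant l$. Modulo $H$, an element $t\in X_k$ is a sum of at most $w_k$ elements $z_{\alpha,j}$ with $j\geqslant k$. By (\ref{e5}), $|\chi_l(t)-1|\leqslant w_k/k^3$, and this bound tends to $0$. So every $\chi_l$ is continuous by Lemma \ref{l2}(ii), and $\nr(G,\tau)\subseteq\bigcap_l\ker\chi_l=H$.

4) $H\subseteq\tr(G,\tau)$. Let $\pi$ be a tame representation of $(G,\tau)$ on $E$. First, $\sup_{t\in X_k}\|\pi(t)\|<\infty$ for all large $k$. Otherwise there would be $k_1<k_2<\dots$ and $t_n\in X_{k_n}$ with $\|\pi(t_n)\|\geqslant n$. But $t_n\to0$, so $\varphi(\pi(t_n)v)$ converges for all $v$ and $\varphi$. Two applications of the uniform boundedness principle then give $\sup_n\|\pi(t_n)\|<\infty$.

Let $h\in H$, $v\in E$, $\varphi\in E^*$ and $\varepsilon>0$, and put $f(g)=\varphi(\pi(g)v)$. Since $f$ is continuous at $0$ and at $h$, for all large $k$ we have
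\[
|f(t)-f(0)|<\varepsilon\quad\text{and}\quad|f(h+t)-f(h)|<\varepsilon\qquad\text{for all }t\in X_k .
\]
By (\ref{e3}), we can choose $\alpha$ and $k$ such that these inequalities hold, $\pi$ is bounded on $X_k$, and $h_{\alpha,k}=h$. The members of the family $x=x_{\alpha,k}$ lie in $X_k$. So Lemma \ref{l4} gives a linked $\mathbf a$ and an unlinked $\mathbf b$ with $|f(x[\mathbf a])-f(x[\mathbf b])|<\varepsilon$. Both $x[\mathbf a]$ and $x[\mathbf b]-h$ belong to $X_k$. Hence
\[
|f(h)-f(0)|\leqslant|f(h)-f(x[\mathbf b])|+|f(x[\mathbf b])-f(x[\mathbf a])|+|f(x[\mathbf a])-f(0)|<3\varepsilon .
\]
As $\varepsilon$, $\varphi$ and $v$ are arbitrary, $\pi(h)$ is the identity operator. Together with 3), this gives $H\subseteq\tr(G,\tau)\subseteq\nr(G,\tau)\subseteq H$. Assertion (4) of Theorem \ref{t1} is proved.

5) {\it A metrizable topology.} Let $U_m$ be as in Lemma \ref{l2}(iii). Choose symmetric $\tau$-neighborhoods $W_m$ of zero such that $W_{m+1}+W_{m+1}\subseteq W_m\subseteq U_m$, and $|\chi_l-1|<1/m$ on $W_m$ for $l\leqslant m$. They form a base at zero of a Hausdorff group topology $\sigma\subseteq\tau$. This topology is non-discrete and first countable, hence metrizable. All $\chi_l$ are $\sigma$-continuous, so $\nr(G,\sigma)\subseteq H$. Every tame representation of $(G,\sigma)$ is a tame representation of $(G,\tau)$, so $H\subseteq\tr(G,\sigma)$. This proves assertion (5) of Theorem \ref{t1}.
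\end{proof}

The composition of a continuous homomorphism with a tame representation is a tame representation. Therefore
\begin{equation}\label{e8}
\rho(\tr(X))\subseteq\tr(X')\quad\text{for every continuous homomorphism }\rho:X\to X'.
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{t1}]
The implications $(4)\Rightarrow(3)\Rightarrow(2)$ and $(5)\Rightarrow(2)$ hold by definition.

$(2)\Rightarrow(1)$. This is Remus's argument (see \cite{Com,Ga1}). If $mG$ is finite, then in any Hausdorff group topology $G[m]$ is a closed subgroup of finite index. Hence it is open. The characters of the discrete group $G/G[m]$ separate its points, so the von Neumann radical is contained in $G[m]$.

$(1)\Rightarrow(4)$ and $(1)\Rightarrow(5)$. Take $Y=Y_0\oplus\dots\oplus Y_s$ and $H_0$ from Proposition \ref{p1}, and put $H_i=Y_i$ for $i\geqslant1$. By Proposition \ref{p2}, each $Y_i$ has a non-discrete Hausdorff group topology which is complete (respectively, metrizable) and satisfies $\tr(Y_i)=\nr(Y_i)=H_i$. Give $Y$ the product topology, and give $G$ the group topology in which $Y$ is an open topological subgroup. Then $G$ is non-discrete, Hausdorff and complete (respectively, metrizable). By (\ref{e8}), $\tr(G)$ contains every $H_i$, and so $H\subseteq\tr(G)\subseteq\nr(G)$.

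Let $g\in G\setminus H$. If $g\notin Y$, then a character of the discrete group $G/Y$ shows that $g\notin\nr(G)$. If $g\in Y$, then its component in $Y_0$ is not in $H_0$. So $\chi(g)\neq1$ for some continuous character $\chi$ of $Y$. Since $\T$ is divisible, $\chi$ extends to a homomorphism $G\to\T$, which is continuous because $Y$ is open. Again $g\notin\nr(G)$. Thus $\nr(G)\subseteq H$.
\end{proof}

Corollary \ref{c1} is immediate, since condition (1) is vacuous for an unbounded group $G$.

\begin{proof}[\bf Proof of Corollary \ref{c2}]
Condition (a) says that $\eo(G)G=0$. So Theorem \ref{t1} with $H=G$ gives (b)$\Rightarrow$(a)$\Rightarrow$(d).

The other two implications are well known. Assume (d), and let $G$ act continuously on a non-empty compact Hausdorff space $K$. By the Markov--Kakutani theorem, $K$ carries an invariant Radon probability measure $\mu$. The associated unitary representation on $L^2(\mu)$ is continuous, hence trivial. So every $f\in C(K)$ agrees with each of its translates on the support of $\mu$, and this support consists of fixed points. Thus (c) holds. Finally, a non-trivial continuous character defines an action on $\T$ without fixed points, so (c) implies (b). The metrizable case is proved in the same way.
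\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{c3}]
By Theorem \ref{t1}, there is a metrizable group topology $\sigma$ on $\Z$ with $\tr(\Z,\sigma)=\Z$. The completion $X$ of $(\Z,\sigma)$ is an infinite monothetic Polish group. By (\ref{e8}), the closed subgroup $\tr(X)$ contains $\Z$. Hence $\tr(X)=X$, and all representations of $X$ on Rosenthal spaces are trivial. So no topological group containing $X$ is Rosenthal representable.

Let $X$ act by translations on the Banach space of continuous weakly almost periodic functions. The weak closure of each orbit is weakly compact, so on it the weak topology coincides with that of pointwise convergence. Hence this action is a representation in our sense. It is tame by the Eberlein--\v Smulian theorem. Therefore it is trivial, which means that all these functions are constant.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{c4}]
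Put $X=\mathbb G_r(N)$. We use two facts from \cite[Theorems 1.1 and 1.2(a)]{Nie}, which are also recalled in \cite[Section 2]{CL}. First, $NX=0$ and the elements of finite order are dense in $X$. Second, let $A$ be a separable Abelian group with an invariant metric bounded by $1$, and let $NA=0$. Then every homomorphism from a finite subgroup of $A$ to $X$ extends to a continuous homomorphism $A\to X$.

We follow the deduction in \cite{CL}, with our groups in place of the strongly exotic groups used there. Let $g\in X$ have finite order $n\geqslant2$. By Theorem \ref{t1}, the group $A=\Z(n)^{(\omega)}$ has a metrizable group topology with $\tr(A)=A$. This topology is given by an invariant metric bounded by $1$, and $NA=0$ because $n$ divides $N$. So $g$ lies in the image of a continuous homomorphism $A\to X$. By (\ref{e8}), $g\in\tr(X)$. Since $\tr(X)$ is closed, it equals $X$.
\end{proof}

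\end{document}
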